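\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Kod}{\operatorname{Kod}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title{The forty-six types of non-ruled, non-bicanonical involutions\\ on surfaces with $p_g=q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a minimal surface of general type with $p_g=q=1$, and let $i$ be an involution such that $S/i$ is not ruled and the bicanonical map does not factor through $S/i$. We determine exactly which combinations occur of $K_S^2$, the number of isolated fixed points, and the Kodaira dimension, geometric genus and irregularity of $S/i$. Of the $60$ combinations allowed by Rito's list, $46$ exist and $14$ do not. In particular $S/i$ can be of general type with $p_g=q=0$, which answers a question of Rito.

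\noindent 2020 Mathematics Subject Classification: 14J29, 14J50.
\end{abstract}

\tableofcontents

\section{Introduction}

Minimal surfaces of general type with $p_g=q=1$ are well understood for $K^2\le3$ (\cite{Ca}, \cite{CC1}, \cite{CC2}). For larger $K^2$, many of the known examples come from products of curves (\cite{CP}, \cite{Po}, \cite{MP}) or from involutions (\cite{Ri0}, \cite{Ri1}, \cite{Ri2}).

In \cite{Ri1} Rito studies the involutions $i$ of such a surface $S$ for which $S/i$ is not ruled and the bicanonical map $\phi_2$ is not composed with $i$. Call the \emph{type} of $(S,i)$ the collection
$$\Kod(S/i),\quad p_g(S/i),\quad q(S/i),\quad K_S^2,\quad t,$$
where $t$ is the number of isolated fixed points. Rito's theorems allow $60$ types and give examples for $17$. He leaves open whether $S/i$ can be of general type with $p_g=q=0$.

Here we decide all the types: exactly $46$ occur (Theorem \ref{main}). Among the consequences are the following.
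\begin{itemize}
\item One always has $4\le K_S^2\le8$.
\item The quotient can be of general type with $p_g=q=0$ for each of these five values. Its minimal model can have $K^2=1,2,3$ or $4$.
\item The quotient can be birational to an Enriques surface for each of the five values. It can have $p_g=q=1$ exactly for $K_S^2=4,6,7,8$.
\end{itemize}
Rito also lists the possible $K^2$ of the minimal model of $S/i$ and the multiplicities of the branch curve. Where a type allows several values of these finer data, we do not decide which of them occur.

Section \ref{prel} collects the facts on involutions that we use. Section \ref{class} states the classification and excludes $14$ types. The hardest is that of an Enriques quotient with $K_S^2=t=5$. There we map a double cover of $S$ onto an abelian surface and apply the index theorem on a fibre product, an idea taken from Kulikov's work on Chisini's conjecture \cite{Ku}.

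Section \ref{ex} contains the examples. Their point is the involution, and several of the underlying surfaces or configurations are known. The surfaces of Section \ref{prod} are isotrivial fibrations of the kind classified in \cite{CP}, \cite{Po}, \cite{MP}; see \cite{BP} for quotients of products with $p_g=0$. Section \ref{rat} uses the complete quadrilateral, as in \cite{MLP} (compare \cite{BCF}), and curve configurations of Chen \cite{Ch} and Rito \cite{Ri1}, \cite{Ri2}. Section \ref{triple} starts from a surface of Cancian and Frapporti \cite{CF}, studied by Pignatelli and Polizzi \cite{PP}.

\bigskip
\noindent{\bf Notation and conventions}

Varieties are complex and projective. Linear and numerical equivalence are written $\sim$ and $\equiv$. A divisor is \emph{even} if it is divisible by $2$ in the Picard group. A $(-n)$-curve is a smooth rational curve of self-intersection $-n$, and $e$ is the topological Euler number. Birational invariants of a singular surface are those of a resolution.

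\section{Preliminaries on involutions}\label{prel}

\subsection{General facts}

Let $S$ be minimal of general type with $\chi(\mathcal O_S)=1$. Let $i$ be an involution whose fixed locus consists of a smooth curve $R$, possibly empty, and of $t$ points. Blowing up these points gives a surface $V$ and a double cover $V\to W$, where $W$ is the minimal resolution of $S/i$. The branch curve is $B=B'+\sum_1^tA_j\sim2L$, where $B'\cong R$ and the $A_j$ are $(-2)$-curves.

Let $h$ be the dimension of the anti-invariant part of $H^0(2K_S)$. The map $\phi_2$ is composed with $i$ if and only if $h=0$, and by \cite[\S2.2]{Ri1}
\begin{equation}\label{form}
t=K_SR+8\chi(\mathcal O_W)-4,\qquad 2h=K_S^2+2-2\chi(\mathcal O_W)-K_SR.
\end{equation}
The pull-back of $K_{S/i}$ is $K_S-R$. So $\Kod(W)$ is the Iitaka dimension of $K_S-R$, and $2K_W^2=(K_S-R)^2$.

When $W$ is not ruled, $\rho:W\to P$ denotes its minimal model and $E_a$ are the total exceptional divisors of $\rho$. We put $r_a=BE_a$ and $\ol B=\rho_*B$.

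We use two inequalities for minimal surfaces of general type, found in \cite{De} and its appendix. An irregular one has $K^2\ge2p_g$. One with a fibration of genus $g$ over a curve of genus $b$ satisfies Arakelov's inequality
\begin{equation}\label{ara}
K^2\ge8(g-1)(b-1).
\end{equation}
The next lemma is the classical argument of de Franchis.

\begin{lemma}\label{dF}
If $K_S^2\le7$ and $p_g(W)=q(W)=0$, then $q(S)\le1$.
\end{lemma}
\begin{proof}
All $1$-forms are anti-invariant, so the wedge of any two is invariant, hence zero. If $q(S)\ge2$, the Castelnuovo--de Franchis theorem gives a fibration with $b\ge2$. This contradicts (\ref{ara}).
\end{proof}

\subsection{Surfaces with $p_g=q=1$}\label{alb}

Suppose $p_g(S)=q(S)=1$. Let $\alpha:S\to E$ be the Albanese fibration and $g$ the genus of its fibres. If $q(W)=0$, then $i$ acts as $-1$ on $E$ and $\alpha$ induces a fibration $f:W\to\PP^1$. In this case $V$ is the normalization of $W\times_{\PP^1}E$, so $B$ consists of the components of odd multiplicity of four fibres of $f$.

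\begin{lemma}\label{g2}
Suppose $g=2$. Let $\sigma$ be the hyperelliptic involution of the fibres and let $i\ne\sigma$. Then $i$ and $i\sigma$ have the same $h$, and
$$q(S/i\sigma)=q(S/i),\qquad p_g(S/i\sigma)=1-p_g(S/i).$$
In particular, if $p_g(W)=q(W)=0$ then $K_S^2\ge2h+2$.
\end{lemma}
\begin{proof}
The involution $\sigma$ commutes with $i$ and acts trivially on $H^0(\Omega^1_S)$. Restricting to a general fibre, we see that it acts as $-1$ on $H^0(K_S)$ and trivially on $H^0(2K_S)$. For the last claim apply (\ref{form}) to $i\sigma$, whose quotient has $\chi=2$.
\end{proof}

We also need the symmetric square $E^{(2)}$ of an elliptic curve (see \cite{CC2}). Its N\'eron--Severi group is generated by a section $H=\{x_0+x: x\in E\}$ and a fibre $F$ of the ruling, with $H^2=HF=1$. Every line bundle numerically equivalent to $H$ has $h^0=1$. Put $T=2H-F\equiv-K$. The system $|-2K|$ is an elliptic pencil without base points. Its multiple fibres are $2T_1,2T_2,2T_3$, where $T_j$ consists of the pairs of points that differ by the $2$-torsion point $\eta_j\neq0$. The $T_j$ are the only effective divisors numerically equivalent to $T$.

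The following is proved in \cite{Ca}, \cite{CC1} and \cite{CC2}. If $K_S^2=2$, then $g=2$ and there is a morphism $S\to E^{(2)}$ over $E$, of degree $2$, such that $K_S$ is numerically the pull-back of $H$. If $K_S^2=3$, then either $g=2$ or the general Albanese fibre is a smooth plane quartic.

\section{Classification results}\label{class}

In this section $S$ is minimal of general type with $p_g=q=1$, the surface $W$ is not ruled, and $h\ge1$.

\begin{theorem}\label{main}
The types of the pairs $(S,i)$ are exactly the $46$ types in the third column of the following table.
\end{theorem}

\begin{center}\small
\begin{tabular}{c|c|l|l}
$\Kod(W)$&$(p_g,q)(W)$&$(K_S^2,t)$ that occur&excluded below\\\hline
$0$&$(0,0)$&$(4,4),(4,6),(5,7),(6,6),$&$(2,4),(3,5),(5,5)$\\
&&$(6,8),(7,7),(7,9),(8,8)^*$&\\
$0$&$(0,1)$&$(4,0)^*,(6,0)^*,(7,1)^*,(8,0)^*$&\\\hline
$1$&$(1,0)$&$(4,12),(5,13),(6,14),(7,15),(8,16)^*$&\\
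$1$&$(0,0)$&$(4,4),(4,6),(5,5),(6,6)^*,(7,7)^*,(8,8)$&$(2,4),(3,5)$\\
$1$&$(1,1)$&$(4,6),(6,6),(7,7),(8,8)^*$&$(2,4),(3,5),(4,4),$\\
&&&$(5,5),(5,7),(6,8)$\\
$1$&$(0,1)$&$(6,0)^*,(8,0)^*$&\\\hline
$2$&$(1,0)$&$(4,12)^*,(5,13),(6,12)^*,(7,13)^*,(8,12),(8,14)$&$(6,14)$\\
$2$&$(1,1)$&$(4,4)^*,(6,4),(7,5),(8,4),(8,6)$&\\
$2$&$(0,0)$&$(4,4),(5,5),(6,4),(7,5),(8,4),(8,6)$&$(2,4),(6,6)$
\end{tabular}
\end{center}

Our starting point is the following part of \cite[\S2.3 and \S3]{Ri1}.

\begin{theorem}[Rito]\label{rito}
The type of $(S,i)$ is one of the $60$ types in the last two columns. For each starred entry there is an example in that row with that value of $K_S^2$. Moreover:
\begin{description}
\item[a)] If $P$ is an Enriques surface and $t=K_S^2$, the numbers $r_a\ne2$ are $\{4,4\}$ or $\{6\}$.
\item[b)] Let $\Kod(W)=p_g(W)=q(W)=1$. If $t=K_S^2+2$, then $K_P\ol B=2$. If $t=K_S^2$, then $W=P$ and $K_WB=4$.
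\item[c)] Let $\Kod(W)=2$ and $q(W)=0$. Then $\rho$ contracts only curves in fibres of $f$, and it is an isomorphism near the $A_j$. If also $K_S^2=6$ and $t\in\{6,14\}$, then $K_P^2=1$, $K_P\ol B=2$ and $\ol B^2=-2t$.
\end{description}
\end{theorem}

Propositions \ref{small}--\ref{k2} exclude the last column. Each starred type is then determined by its row and by $K_S^2$, so it exists. The other $31$ types are constructed in Section \ref{ex}. Together these results prove Theorem \ref{main}.

\begin{proposition}\label{small}
If $p_g(W)=q(W)=0$, then $K_S^2\ge4$.
\end{proposition}
\begin{proof}
Suppose $K_S^2\le3$. Lemma \ref{g2} gives $g\neq2$, so $K_S^2=3$ and the general Albanese fibre is a plane quartic. The natural map $\operatorname{Sym}^2\alpha_*\omega_S\to\alpha_*\omega_S^2$ is then injective. Both bundles have rank $6$ and degree $4$, so it is an isomorphism.

An involution of $\mathbb C^3$ has trace $2$ or $6$ on $\operatorname{Sym}^2\mathbb C^3$. Since $i$ has four fixed points on $E$ and $H^1(\alpha_*\omega_S^2)=0$, the holomorphic Lefschetz formula shows that the trace of $i$ on $H^0(2K_S)$ is at least $4\cdot\frac22=4$. This space has dimension $4$. Hence $h=0$, a contradiction.
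\end{proof}

\subsection{The case $\Kod(S/i)=0$}

\begin{proposition}\label{k0}
If $P$ is an Enriques surface, then $(K_S^2,t)\ne(5,5)$.
\end{proposition}
\begin{proof}
Suppose otherwise, and put $n=-K_W^2\ge1$. We have $K_SR=1$, $h=2$, $K_V^2=0$ and $R^2=-2n-3$. Lemma \ref{g2} gives $g\ge3$. The curve $R$ consists of $(-2)$-curves and of one curve $R_0$ with $K_SR_0=1$. By the index theorem, $R_0$ is a $(-3)$-curve or an elliptic curve with $R_0^2=-1$.

Since $b_2(V)=14$ and $b_2(W)=10+n$, the anti-invariant part of $H^2(V,\mathbb C)$ has dimension $4-n$. It contains $H^{2,0}\oplus H^{0,2}$. So $n\le2$, and if $n=2$ every numerical divisor class on $V$ is invariant.

No component of $B$ is contracted by $\rho$. Indeed, $K_W$ is positive on the components of $B'$, and $A_j=E_1-E_2$ would give $r_1-r_2=-2$, against Theorem \ref{rito} a). As $K_WA_j=0$, the $E_a$ are disjoint from the $A_j$.

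\medskip\noindent{\bf Step 1: a map onto an abelian surface.}
Let $V'\to W$ be the double cover branched on $B$ and defined by $L+\rho^*K_P$. It has $\chi=1$ and $K^2=0$. Hence $10+4q(V')=b_2(V')\ge b_2(W)$, and $V'$ is irregular.

The K3 cover of $P$ induces \'etale double covers $\wt W\to W$ and $\wt S\to S$. Let $\theta$ be the covering involution of $\wt S$, and let $\iota$ be the lift of $i$ with quotient birational to $\wt W$. Both $\theta$ and $\iota\theta$ act freely, and $S'=\wt S/\iota\theta$ is the minimal model of $V'$. By Lemma \ref{dF}, $q(S')=1$. The fixed locus of $\iota$ consists of the preimage $\wt R$ of $R$ and of ten points.

The Albanese maps of $S$ and $S'$ give a morphism $\varphi:\wt S\to\cA=E\times E'$ and $1$-forms $\omega_1,\omega_2$. On these forms $\iota$ acts as $-1$ and $\theta$ as $\operatorname{diag}(1,-1)$. If $\varphi(\wt S)$ were a curve, $\wt S$ would have a fibration of genus at least $g$ over a curve of genus at least $2$. This contradicts (\ref{ara}), since $K_{\wt S}^2=10$.

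So $\varphi$ is onto, and it contracts $\wt R$. The form $\omega_1\wedge\omega_2$ is $\iota$-invariant, so it comes from $\wt W$. Its divisor is therefore $\wt R+Z$, where $Z$ is the pull-back of $\sum E_a$.

\medskip\noindent{\bf Step 2: $Z$ is smooth and $\varphi|_Z$ is an immersion.}
The pull-back of $E_a$ is a disjoint union $Z_a+\theta Z_a$, where $Z_a$ is a reduced double cover of $E_a$ with $Z_a^2=-2$ and $Z_a\wt R=r_a$. Note that $\wt R^2\ge-14$.

Let $r_a=6$. Then $(Z_a+\frac37\wt R)^2>0$, so $Z_a+\wt R$ does not lie in fibres of a map to a curve. Thus $\varphi(Z_a)$ is neither a point nor an elliptic curve. This forces $E_a$ to be irreducible and $Z_a$ to be smooth of genus $2$. The forms $\omega_1,\omega_2$ restrict to a basis of $H^0(K_{Z_a})$, so $Z_a$ is immersed.

Let $r_1=r_2=4$. If $E_1-E_2$ were a curve, it would be disjoint from $B$. It would then split in $V$ into two curves with non-invariant classes. So $E_1,E_2$ are disjoint $(-1)$-curves. Since $(Z_a+\theta Z_a+\frac47\wt R)^2>0$, the curve $Z_a$ is not contracted by $\varphi$. Hence it is smooth elliptic, and immersed.

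It remains to exclude $\{r_1,r_2\}=\{6,2\}$. The divisor with $r_a=6$ is irreducible. It is not part of the other one, since their difference has negative intersection with $B$. So $Z$ is reduced. The forms $\omega_1,\omega_2$ are sections of the bundle $\Omega^1_{\wt S}(\log\wt R)(-\wt R)$, which has
$$c_2=e(\wt S)+\wt R^2=14-14=0.$$
Their determinant vanishes on the reduced curve $Z$. So a general linear combination has isolated zeros, and therefore none. But at every point $z$ of the genus $2$ curve some combination vanishes, and it must restrict to the canonical form vanishing at $z$. As $z$ varies we obtain all combinations, a contradiction.

\medskip\noindent{\bf Step 3: the local structure of $\varphi$.}
By Step 2, $\varphi$ has the form $(x,y)\mapsto(x^2,y)$ at the points of $Z\setminus\wt R$. Also $Z$ is transverse to $\wt R$, because it is smooth and $\iota$ acts non-trivially on each of its components.

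Let $\Gamma$ be a component of $\wt R$, with local equation $x=0$, and put $m=-\Gamma^2$. In linear coordinates centred at $\varphi(\Gamma)$ we have $\varphi=(xs_1,xs_2)$. The $s_j$ restrict to sections of $\mathcal O_\Gamma(-\Gamma)$ whose Wronskian has the reduced divisor $Z|_\Gamma$. So they have no common zero, and they define a simply ramified map $\Gamma\to\PP^1$ of degree $m$. Near $\Gamma$, the map $\varphi$ thus lifts to a finite map of degree $m$ to the blow-up of $\cA$, ramified only on $Z$. In particular $\Gamma$ is not elliptic with $m=1$. The preimage of $R_0$ is therefore
\begin{center}
(I) an elliptic curve with $m=2$,\qquad or\qquad (II) two $(-3)$-curves.
\end{center}

Let $\ol S$ be the contraction of $\wt R$. The map $\ol S\to\cA$ is finite and is ramified exactly on the image $\ol Z$ of $Z$. This curve is connected, because the canonical divisor $\wt R+Z$ is. The local degree is $2$ along $\ol Z$, except at two points of local degree $3$ in case (II). With Mumford's intersection product, $\ol Z^2=K_{\ol S}^2$ equals $12$ in case (I) and $32/3$ in case (II).

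\medskip\noindent{\bf Step 4: the fibre product.}
Normalize the union of the components of $\ol S\times_\cA\ol S$ other than the diagonal, and let $p$ be the first projection. For $z\in\ol Z$, exactly one point lies over $(z,z)$. If the local degree at $z$ is $2$, then $p$ is a local isomorphism at this point. If it is $3$, the germ there is the $\mathfrak S_3$-closure of the local triple cover.

These points form a connected curve $D$. Let $Y$ be the component containing $D$, and let $d$ be the degree of $p:Y\to\ol S$. The exchange of the factors acts on $Y$ and fixes $D$.

Write $p^*\ol Z=D+D'$ on $Y$. The curves $D$ and $D'$ meet only over the points of local degree $3$. There $Y$ is resolved by the $\mathfrak S_3$-cover of the blow-up of $\cA$, which has one exceptional curve, of self-intersection $-6$. Each of $D,D'$ has four branches, and these meet the exceptional curve transversally at eight distinct points. So the local intersection number is $16/6$.

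Now $(p^*\ol Z)^2=d\ol Z^2$ and $D\cdot p^*\ol Z=\ol Z^2$. Hence $D^2=12$ in case (I), and $D^2=32/3-16/3=16/3$ in case (II). The index theorem gives $dD^2\le\ol Z^2$. So $d=1$ in case (I), and $d=2$ in case (II).

\medskip\noindent{\bf Step 5: case (I).}
Here $Y$ is the graph of an involution of $\ol S$ which fixes $\ol Z$ and commutes with $\iota$ and $\theta$. The quotient $\cA'$ is unramified over $\cA$ in codimension one, so it is an abelian surface. The branch curve $\Delta\subset\cA'$ has $\Delta^2=24$. It has an ordinary quadruple point $o$, the image of the elliptic curve.

The involutions $\theta$ and $\iota\theta$ act on $\cA'$ as reflections fixing $o$. Let $M_1,M_2$ be their fixed curves. The $2$-torsion points of the component of $M_1$ through $o$ lie on $M_2$, so $M_1M_2\ge4$.

Both involutions act freely on $\wt S$. The preimage of a point of $\Delta\setminus\{o\}$ is a point or a $(-2)$-curve, so $M_j$ meets $\Delta$ only at $o$. No branch of $\Delta$ at $o$ is invariant, so none is tangent to $M_j$. Thus $\Delta M_j=4$, and
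$$\Delta^2(M_1+M_2)^2\ge192>64=(\Delta M_1+\Delta M_2)^2.$$
This contradicts the index theorem.

\medskip\noindent{\bf Step 6: case (II).}
The exchange of the factors and the covering involution of $p$ act on $Y$ over $\cA$. They fix a point at which $Y$ is a local $\mathfrak S_3$-closure, and they act there as two different transpositions. So they generate a group $\mathfrak S_3$. The map $\ol S\to\cA'=Y/\mathfrak S_3$ has degree $3$ and is ramified along all of $\ol Z$. As before, $\cA'$ is an abelian surface.

The involution $\iota$ acts on $\cA'$ with $16$ fixed points. Over each of them lies a fixed point of $\ol S$ of odd local degree. But there are only $10+2$ such points.
\end{proof}

\subsection{The case $\Kod(S/i)=1$}

\begin{proposition}\label{k1}
Let $\Kod(W)=p_g(W)=q(W)=1$. If $t=K_S^2+2$, then $K_S^2=4$. If $t=K_S^2$, then $K_S^2\ge6$.
\end{proposition}
\begin{proof}
Since $q(W)=1$ and $i$ has fixed points, $i$ acts trivially on $E$. As $\chi(\mathcal O_P)=1$, the base of the elliptic fibration of $P$ has genus $q(P)=1$. So this fibration is $P\to E$. If $F$ is a general fibre, then $\ol BF=2g-2$, and the canonical bundle formula gives $K_P\equiv\lambda F$ with $\lambda\ge1$.

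If $t=K_S^2+2$, then $K_P\ol B=2$, so $g=2$. The surface $S/i\sigma$ of Lemma \ref{g2} has elliptic fibres over $E$, so it is not ruled. It has $p_g=0$, $q=1$ and $h=1$. The only such type in Theorem \ref{rito} has $K_S^2=4$.

If $t=K_S^2$, let $R_1$ be the union of the components of $R$ that dominate $E$. Then $K_SR_1-R_1^2=K_WB=4$, while $K_SR_1+R_1^2\ge0$ by adjunction. So $K_SR\ge2$, and $K_S^2=t=K_SR+4\ge6$.
\end{proof}

\subsection{The case $\Kod(S/i)=2$}

\begin{proposition}\label{k2}
If $\Kod(W)=2$ and $q(W)=0$, then $(K_S^2,t)\ne(6,6),(6,14)$.
\end{proposition}
\begin{proof}
Suppose otherwise. By Theorem \ref{rito} c), $f$ descends to $P$. Let $F_0,\dots,F_3$ be the four fibres of which $\ol B$ is the odd part. The curve $C=\rho_*B'$ is vertical, with $C^2=0$ and $K_PC=2$. By Zariski's lemma, each connected component of $C$ is proportional to a fibre, so it has positive even canonical degree. Hence $C$ is connected, say $F_0=mC$ with $m$ odd, and $g=m+1$.

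Suppose $m\ge3$. Then $\alpha$ has a fibre divisible by $m$. Take a Galois cover of $E$ branched only at the corresponding point, with ramification index $m$. It induces an \'etale cover of $S$, and (\ref{ara}) for this cover gives
$$K_S^2\ge4(g-1)(1-1/m)=4(m-1)\ge8.$$
So $m=1$ and $g=2$.

For $j=1,2,3$, the fibre $F_j$ is the sum of a divisor $2M_j$ and of $t_j$ of the curves $A_l$. From $K_PM_j=1$ and $M_j^2=-t_j/2$ we get $t_j\equiv2\pmod4$. If $t=6$, all the $t_j$ equal $2$. If $t=14$, at least one does.

Contract the $A_l$ and make the $\mathbb Z_2^2$ base change of $\PP^1$ branched at $F_1,F_2,F_3$. After normalization we get a cover $\wt Y$ branched only at the nodes. It is a smooth minimal surface with $K^2=4$ and a genus $2$ pencil. Let $Y_j$ be the minimal resolution of the intermediate double cover that is unramified at $F_j$. It is minimal, with $K^2=2$ and $\chi=2\chi(\mathcal O_P)-(t-t_j)/4$. Thus $\chi=1$ when $t_j=2$.

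We claim that $p_g(Y_j)>0$ for some $j$ with $t_j=2$. If $t=14$, this holds because $p_g(P)=1$. If $t=6$, then $\sum p_g(Y_j)=p_g(\wt Y)$. This is positive, because a minimal surface of general type with $p_g=0$ and a genus $2$ fibration has $K^2\le2$, by Xiao \cite{Xi}.

So $Y=Y_j$ has $p_g=q=1$ and $K^2=2$. It has a rational genus $2$ pencil $|\Phi|$ with a member $2M+A+A'$, where $A,A'$ are rational. Hence the Albanese map $Y\to E_Y$ has positive even degree $d$ on $\Phi$. Let $\pi:Y\to E_Y^{(2)}$ be the double cover of Section \ref{alb}. Then $\pi_*\Phi\cdot H=2$ and $\pi_*\Phi\cdot F=d$, so $0\le\pi_*\Phi\cdot T=4-d$.

If $d=4$, a general $\Phi$ maps onto a general member of $|-2K|$. The map is birational because $2TH=2$. This is absurd, as that member is elliptic.

If $d=2$, the map $Y\to E_Y\times\PP^1$ has degree $2$. Its involution is hyperelliptic on the Albanese fibres, so it is the involution of $\pi$. The curves $\pi(\Phi)$ then form a rational family of sections numerically equivalent to $H$. This is impossible, since such sections have $h^0=1$.
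\end{proof}

\section{Examples}\label{ex}

By (\ref{form}), the type of an example is determined by $K_S^2$, $K_SR$, $t$, $q(W)$ and $\Kod(W)$. The same formulas give $h\ge1$ for every type in Theorem \ref{main}. So the condition on $\phi_2$ needs no separate check.

\subsection{Quotients of products: $K^2=4,5,8$}\label{prod}

Let $F$ be a curve of genus $g$, and let $g_1,\dots,g_n\in\operatorname{Aut}F$ have product $1$, with $n=4$ or $5$. Let $\wt G\subset\operatorname{Aut}F\times\{\pm1\}$ be generated by the $(g_j,-1)$ for $j\le4$ and, if $n=5$, by $(g_5,1)$. These generators define a $\wt G$-cover $C\to\PP^1$ with $n$ branch points.

Put $G=\wt G\cap\operatorname{Aut}F$, so that $E=C/G$ is elliptic. Let $S$ be the minimal resolution of $(C\times F)/G$, and let $i$ be induced by $\wt G/G$. If $F/G\cong\PP^1$, then $q(S)=1$ and $q(W)=0$. If $j\le4$ and $g_j^2=1$, the $j$-th invariant fibre of $S\to E$ is $F$, and $i$ acts on it as $g_j$.

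We use two curves. In both cases the numbers of fixed points follow from the Lefschetz formula.
\begin{itemize}
\item The genus $3$ curve $y^2=x^8+14x^4+1$ has an action of $\mathfrak S_4\times\langle\sigma\rangle$. Here $\sigma$ is hyperelliptic and $\mathfrak S_4$ acts on $H^0(K_F)$ as the rotation group of the cube. Write $\bar s=s\sigma$. If $s\in\mathfrak S_4$ has order $2,3,4$, then $s$ has $4,2,0$ fixed points and $\bar s$ has $0,2,4$.
\item Bring's genus $4$ curve $\sum x_j=\sum x_j^2=\sum x_j^3=0$ in $\PP^4$ has an action of $\mathfrak S_5$. The space $H^0(K_F)$ is the standard representation twisted by the sign. A transposition has $6$ fixed points, a double transposition has $2$, and a $3$-cycle has none.
\end{itemize}
Put $a=(12)(34)$, $b=(13)(24)$, $c=ab$, $u=(12)$, $v=(23)$ and $w=(34)$. When $n=4$ we list only $g_1,g_2,g_3$.

\begin{center}\small
\begin{tabular}{r|c|l|ccc|cc}
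&$g$&$g_j$&$K_S^2$&$K_SR$&$t$&$\Kod(W)$&$p_g(W)$\\\hline
1&3&$b,\bar b,\bar b,\bar c,\bar a$&8&0&4&2&0\\
2&3&$b,b,\bar b,c,\bar a$&8&0&12&2&1\\
3&3&$1,a,a,\bar a,\bar a$&8&4&8&1&0\\\hline
4&3&$u,\bar v,\bar w$&4&0&4&2&0\\
5&3&$u,v,\bar w$&4&0&12&1&1\\
6&3&$\bar u,\bar v,\bar w$&4&0&4&1&0\\\hline
7&3&$a,u,v$&5&1&13&2&1\\
8&3&$a,\bar u,\bar v$&5&1&5&2&0\\
9&3&$a,u,\bar v$&5&1&13&1&1\\
10&3&$\bar a,\bar u,\bar v$&5&1&5&1&0\\\hline
11&4&$a,u,v$&8&2&14&2&1\\
12&4&$a,b,(23)(45)$&8&2&6&2&0
\end{tabular}
\end{center}

The group $G$ contains $\sigma$ in rows 1--3 and $\mathfrak A_4$ in rows 4--10. It equals $\mathfrak S_4$ in row 11 and $\mathfrak A_5$ in row 12. None of these fixes a $1$-form, so $F/G\cong\PP^1$.

\medskip\noindent{\bf Singular fibres and fixed loci.}
In rows 1--3, $G$ acts freely and $S\to E$ has two double fibres, which are exchanged by $i$. In the other rows the only singular fibre is the fourth invariant one. Its central component is $Y=F/\langle g_4^2\rangle$. Since $g_4$ is conjugate to its inverse, its rotation numbers occur in inverse pairs.

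In rows 4--6 the singular fibre is $2Y$ plus four $(-2)$-curves. In row 4, $g_4$ has no fixed point, and neither has $i$ on this fibre. In rows 5 and 6 the local actions on $C\times F$ are $\frac14(1,1)$ and $\frac14(1,3)$, twice each. So $i$ fixes two of the $(-2)$-curves and four isolated points of this fibre.

In rows 7--10 the singularities of $(C\times F)/G$ are $\frac13(1,1)$ and $\frac13(1,2)$. The fibre is $3Y+Z+2Z_1+Z_2$, a chain $Z,Y,Z_1,Z_2$ with self-intersections $-3,-1,-2,-2$ and $Y$ elliptic.
\begin{itemize}
\item In rows 7 and 8, $g_4$ has order $3$ and $i$ fixes $Y$. At the two fixed points of an involution of a $(-m)$-curve, the normal eigenvalues differ by $(-1)^m$. So $i$ also fixes $Z_2$ and one isolated point of $Z$.
\item In rows 9 and 10, $g_4^3=\sigma$ has four fixed points on $Y$. At two of them the local actions are $\frac16(1,1)$ and $\frac16(1,5)$. So $i$ fixes $Z$, three points of $Z_1+Z_2$ and two further points of $Y$.
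\end{itemize}

In rows 11 and 12, $G$ acts freely, the fibre is $3Y$ with $Y$ of genus $2$, and $R=Y$.

No fibre contains a $(-1)$-curve, so $S$ is minimal. We have $K_S^2=8(g-1)(g(C)-1)/|G|$, less $1/3$ in rows 7--10. The fibres give $e(S)=12-K_S^2$. Thus $S$ is of general type with $p_g=q=1$, and $K_S^2$, $K_SR$ and $t$ are as listed.

\medskip\noindent{\bf Kodaira dimensions.}
In rows 1, 2 and 4 we have $R=0$, so $W$ is minimal of general type with $K_W^2=K_S^2/2$. In rows 3, 11 and 12, the pull-back of $K_S-R$ to $C\times F$ is the sum of $K_F$ and a divisor on $C$. This divisor has degree zero in row 3 and positive degree in rows 11 and 12. So $\Kod(W)=1$ and $2$ respectively.

In rows 5--10 we have $K_W^2=0$. The regular surface $W$ is not ruled: either $p_g(W)=1$, or $f$ has two double fibres and $\operatorname{Pic}W$ has torsion. In rows 7 and 8 we have $(K_S-R)Z_1<0$. So $K_P^2>0$ and $\Kod(W)=2$; in fact $K_P^2=1$, by \cite[\S3.3]{Ri1}.

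In rows 5, 6, 9 and 10, $K_S-R$ is non-negative on every vertical curve. If $W$ were of general type, it would be minimal by Theorem \ref{rito} c), against $K_W^2=0$. So $K_P^2=0$ and $W=P$. As $K_W$ is positive on the fibres of $f$, we get $\Kod(W)=1$.

\medskip\noindent{\bf An involution with $q(W)=1$.}
In row 1 we have $G=\langle a,\sigma\rangle$, and $(\mathrm{id}_C,\bar b)$ induces another involution of $S$. Its fixed points come from the $16$ points of $\operatorname{Fix}_C(\bar a)\times\operatorname{Fix}_F(c)$. So $R=0$ and $t=4$. This gives $(K_S^2,t)=(8,4)$ with $\Kod(W)=2$ and $p_g(W)=q(W)=1$.

\subsection{Covers of rational surfaces: $K^2=4,5,6,7$}\label{rat}

We use the theory of abelian covers \cite{Pa}. Let $X$ be a smooth rational surface. Let $B_1,\dots,B_n$ be reduced even divisors, independent modulo $2$, whose union $D$ has simple normal crossings. The \emph{label} of a component of $D$ is the vector in $\mathbb Z_2^n$ that records which $B_j$ contain it. If components that meet have different labels, the $\mathbb Z_2^n$-cover obtained by taking square roots of the $B_j$ is smooth.

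Suppose that $D$ has $c$ components, all rational, and $s$ double points, and that $\nu$ of its connected components are $(-2)$-curves. Let $D^0$ be the rest of $D$, and suppose that $N=2K_X+D^0$ is nef and big. Each of the $\nu$ curves gives $2^{n-1}$ disjoint $(-1)$-curves. Contracting them, we obtain a minimal surface $S$ on which $N$ induces $2K_S$. Thus
$$K_S^2=2^{n-2}N^2,\qquad e(S)=2^n\left(e(X)-c+\tfrac s4-\tfrac\nu2\right).$$

For $0\ne\gamma\in\mathbb Z_2^n$, let $D_\gamma$ be the part of $D^0$ with label $\gamma$. Let $\nu_\gamma$ count the isolated $(-2)$-curves with label $\gamma$, and let $s_\gamma$ count the double points where the two labels have sum $\gamma$. The involution $\gamma$ has
$$K_SR=2^{n-2}ND_\gamma,\qquad t=2^{n-2}s_\gamma+2^{n-1}\nu_\gamma,$$
and $\Kod(W)$ is the Iitaka dimension of $N-D_\gamma$.

We may let three curves with independent labels pass through an ordinary triple point, blow it up, and label the exceptional curve $\cE$ by the sum of the three labels. This replaces $N$ by its pull-back. It changes neither $e(S)$ nor the numbers $s_\gamma$.

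\medskip\noindent{\bf The quadric.}
On $\PP^1\times\PP^1$ take fibres $x_1,\dots,x_4$ and $y_1,\dots,y_4$ of the two rulings, and a general curve $\Gamma$ of bidegree $(1,1)$. Cover A has the labels
$$x_j:\ 101,100,110,110;\qquad y_j:\ 010,010,010,011;\qquad\Gamma:\ 001.$$
For cover A$'$, let $\Gamma$ pass through $x_3\cap y_1$. For A we have $N\sim\Gamma$ and $(c,s,\nu)=(9,24,0)$. So $K_S^2=4$ and $e(S)=8$ for both covers.

\medskip\noindent{\bf The complete quadrilateral.}
Blow up the six vertices of four general lines in $\PP^2$. Let $S_1,\dots,S_4$ be the strict transforms of the lines, which are disjoint $(-2)$-curves. For $j=1,2,3$, let $\Delta_j$ be the strict transform of the diagonal through the vertex of the first and $(j+1)$-st lines. Then $\sum\Delta_j\sim-K_X$. Let $f_j$ be a general member of the conic pencil $|-K_X-\Delta_j|$. For $j\ne l$ we have
$$\Delta_j\Delta_l=1,\qquad f_jf_l=f_j\Delta_j=2,\qquad f_j\Delta_l=0.$$
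Give $f_1,f_2,f_3$ the labels $100,010,001$, and complete the labelling in two ways:
$$\begin{array}{lll}
\text{B}_1:&\Delta_j:\ 010,111,101;&S_j:\ 100,101,110,111;\\
\text{B}_2:&\Delta_j:\ 011,110,101;&S_j:\ 110,110,101,101.
\end{array}$$
The resulting divisors $B_j$ are even, since they have even intersection with a line and with each exceptional curve.

For cover B$_1'$, let $f_1,f_2,f_3$ pass through a general point. They are pairwise transverse there. They have no other common point, because the $f_j+\Delta_j$ and $\sum\Delta_j$ span the birational system $|-K_X|$.

For B$_1$ and B$_2$ we have $N\sim-K_X$ and $(c,s,\nu)=(10,15,4)$. So $K_S^2=e(S)=6$ for all three covers.

\medskip\noindent{\bf A del Pezzo surface of degree one.}
For general $a_1,a_2,a_3$, let $X$ be the minimal resolution of the six-nodal surface
$$y^2=\prod_{j=1}^3(x+a_j^2u^2+a_j^{-2}v^2)\quad\text{in }\PP(1,1,2,3).$$
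The nodes lie over $v=\pm a_ja_lu$, $j\neq l$. The four $(-1)$-curves
$$\Gamma_\pm:\ x=2uv,\ y=\pm\prod(a_ju+v/a_j),\qquad\Theta_\pm:\ x=-2uv,\ y=\pm\prod(a_ju-v/a_j)$$
avoid the nodes. We have $\Gamma_++\Gamma_-\sim\Theta_++\Theta_-\sim-2K_X$ and $\Gamma_+\Gamma_-=\Theta_+\Theta_-=3$, and each $\Gamma$ meets each $\Theta$ once.

The anticanonical curve $v=a_1a_2u$ is $\Delta+A$, where $A$ is one of the six $(-2)$-curves and $\Delta$ is a $(-1)$-curve with $\Delta A=2$. The curve $\Delta$ meets each of $\Gamma_\pm,\Theta_\pm$ once. The equations show that all these curves cross normally.

The six $(-2)$-curves are vertical for the conic pencil $|\Gamma_++\Theta_+|$. Since $X$ has Picard number $9$, they form pairs $Q_1,Q_2,Q_3$ lying in fibres $Q_j+2e_j$. So $\Gamma_++\Theta_++Q_j$ and $Q_j+Q_l$ are even. Number the pairs so that $A\subset Q_3$.

Now consider the conic pencil $|\Delta+\Theta_+|$, for which $Q_1+Q_2$ is vertical. A fibre containing a $(-2)$-curve has the form $e+A'+e'$ or $A'+2e+A''$. Since $Q_1+Q_2$ is even, it splits into two pairs $Q',Q''$ lying in fibres of the second form.

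Let $Q^*$ be the reduction modulo $2$ of $Q'+Q_1$. Take general members $\Phi\in|\Gamma_-+\Theta_-|$ and $\Psi\in|\Delta+\Theta_+|$. The following divisors are even:
$$\begin{array}{lll}
\text{C}_1:&B_1=\Gamma_++\Theta_++Q_1+Q_2+Q_3,&B_2=\Gamma_++\Theta_-+\Phi+Q_1+Q_2;\\
\text{C}_2:&B_1=\Delta+\Theta_++\Psi+Q_1+Q_2,&B_2=\Theta_++\Theta_-+Q_2+Q_3;\\
\text{C}_3:&B_1=\Gamma_++\Theta_++Q_1+Q_2+Q_3,&B_2=\Gamma_-+\Theta_++Q_3,\quad B_3=\Delta+\Theta_++Q_3+Q^*.
\end{array}$$
Cover C$_1$ uses the configuration of \cite{Ch}, with the nodes distributed differently. For the three covers, $N$ is $-2K_X+\Theta_-$, $-K_X+\Psi$ and $-K_X+\Theta_+$, and $(c,s,\nu)$ is $(10,13,6)$, $(10,13,5)$ and $(10,10,5)$. So $(K_S^2,e(S))$ is $(7,5)$, $(5,7)$ and $(4,8)$.

\medskip\noindent{\bf The involutions.}
All these surfaces have $\chi=1$. The formulas above give the following table.

\begin{center}\small
\begin{tabular}{l|c|c|ccc|cc}
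cover&$\gamma$&$N-D_\gamma$&$K_S^2$&$K_SR$&$t$&$\Kod(W)$&$(p_g,q)(W)$\\\hline
A&110&$y_1-x_1$&4&4&8&$-\infty$&$(0,0)$\\
A&101&$y_2$&4&2&6&1&$(0,0)$\\
A&011&$x_1$&4&2&6&1&$(1,1)$\\
A$'$&101&$y_2-\cE$&4&2&6&0&$(0,0)$\\\hline
B$_1$, B$_2$&100&$\Delta_1$&6&4&8&0&$(0,0)$\\
B$_1$&101&$f_3$&6&2&14&1&$(1,0)$\\
B$_1$&011&$N$&6&0&4&2&$(1,1)$\\
B$_1'$&111&$\Delta_1+\Delta_3-\cE$&6&2&6&0&$(0,0)$\\
B$_2$&111&$N$&6&0&4&2&$(0,0)$\\
B$_2$&011&$f_1$&6&2&6&1&$(1,1)$\\\hline
C$_1$&10&$2\Theta_-$&7&5&9&0&$(0,0)$\\
C$_1$&11&$\Phi$&7&3&15&1&$(1,0)$\\
C$_2$&10&$A$&5&3&7&0&$(0,0)$\\
C$_3$&111&$\Delta$&4&0&4&0&$(0,0)$
\end{tabular}
\end{center}

Only the last column needs an argument. In each cover, the divisor $B_1$ is the odd part of four fibres of a conic bundle. The corresponding double cover has irregularity $1$, so $q(S)\ge1$. Each cover also has a row with $\Kod(W)\le0$ and, by (\ref{form}), $\chi(\mathcal O_W)=1$. For that row $p_g(W)=q(W)=0$, so $q(S)=1$ by Lemma \ref{dF}. Hence $q(W)=1$ exactly when the first coordinate of $\gamma$ is $0$, and (\ref{form}) gives $p_g(W)$.

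For B$_2$ and $\gamma=111$, the surface $W$ is minimal with $p_g=0$ and $K^2=3$.

\medskip\noindent{\bf A Campedelli quotient with $K_S^2=7$.}
In \cite[\S5]{Ri2}, Rito considers a blow-up of $\PP^2$ with curves $E_5,C_6,C_7$, found by computer in \cite{Ri1}, and with four pairs $Q_1,\dots,Q_4$ of $(-2)$-curves. Here $C_6C_7=1$, and all the sums $Q_j+Q_l$ are even. He shows that the bidouble cover with branch divisors
$$D_1=E_5+Q_1,\qquad D_2=C_6+Q_4,\qquad D_3=C_7+Q_2+Q_3$$
has a minimal model with $K^2=7$ and $\chi=1$. He also shows that the double cover branched on $D_2+D_3$ is birational to a numerical Campedelli surface.

Move the even divisor $Q_2+Q_3$ from $D_3$ to $D_2$. This only relabels isolated $(-2)$-curves, so the new minimal surface $S$ still has $K^2=7$ and $\chi=1$. The Campedelli quotient is unchanged, and its involution has $t=C_6C_7+4=5$. The double cover branched on the new $D_1+D_2$ is the surface $W_3$ of \cite[\S4.6]{Ri1}, which has $q=1$. By Lemma \ref{dF}, $q(S)=1$. This gives $(7,5)$ with $\Kod(W)=2$ and $p_g(W)=q(W)=0$.

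\subsection{Bidouble covers of $E^{(2)}$: $K^2=7,8$}

We use the notation of Section \ref{alb}. In the first row below, $X=E^{(2)}$, the curve $\Gamma\in|-2K_X|$ is general, and $F_0$ is a general fibre.

In the other two rows, $X$ is the blow-up of the point $\{0,\eta_1\}$, with exceptional curve $\cE$. Four pairwise transverse curves pass through this point: $T_1$, a fibre $F_0$, and the sections $H',H''$ of pairs containing $0$ and $\eta_1$. We keep their names for their strict transforms.

\begin{center}\small
\begin{tabular}{ccc|c|c}
$D_1$&$D_2$&$D_3$&$N=2K_X+\sum D_j$&$K_X+L_1,\ K_X+L_2,\ K_X+L_3$\\\hline
$T_1$&$F_0$&$T_2+\Gamma$&$2T+F$&$H,\quad T,\quad F-H$\\
$F_0$&$T_2+\cE$&$T_1+H'+H''$&$2H+F-\cE$&$H,\quad F-\cE,\quad F-H+\cE$\\
$T_1$&$T_2+\cE$&$F_0+H'+H''$&$2H+F-\cE$&$F,\quad F-\cE,\quad\cE$
\end{tabular}
\end{center}

The last two columns give numerical classes. The $D_j$ are smooth, cross normally, and are congruent modulo $2$. Choose $L_2,L_3$ with $2L_2\sim D_1+D_3$ and $2L_3\sim D_1+D_2$, and put $L_1=L_2+L_3-D_1$. These data define a smooth bidouble cover $S$. It is minimal of general type, because $N$ is nef and big. We have
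$$\chi(\mathcal O_S)=\tfrac12\sum L_j(K_X+L_j)=1+0+0,\qquad p_g(S)=\sum h^0(K_X+L_j).$$

In each row $h^0(K_X+L_1)=1$. The numerical classes of $K_X+L_2$ and $K_X+L_3$ each contain at most three effective line bundles. There are four choices for each of $L_2$ and $L_3$, so we can arrange that $p_g(S)=q(S)=1$.

Let $i$ be the involution that fixes the preimage of $D_1$. Then $q(W)=1$, $K_S^2=N^2$, $K_SR=ND_1$ and $t=D_2D_3$. The three rows give $(K_S^2,t)=(8,6),(7,5),(7,7)$, all with $p_g(W)=1$. Since $N-D_1\equiv2H,\,2H,\,2F$, the Kodaira dimensions are $2,2,1$.

\subsection{An Enriques quotient with $K^2=t=7$}\label{triple}

Let $C_2$ be a genus $2$ curve with hyperelliptic involution $\iota$ and an involution $a$ with elliptic quotient. Choose the origin of $C_2/a$ so that $\iota$ acts as $-1$, and pull back an isogeny of degree $3$. This gives an \'etale cyclic cover $C\to C_2$ of genus $4$, with generator $\xi$. The involutions $a,\iota$ have commuting lifts with $a\xi=\xi a$ and $\iota\xi=\xi^{-1}\iota$.

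The minimal surface $C^{(2)}$ has $K^2=21$ and $\chi=3$, and $\xi$ acts freely on it. So $S_0=C^{(2)}/\langle\xi\rangle$ is minimal with $K^2=7$ and $\chi=1$; it is the surface of \cite{CF} and \cite{PP}. Consider the degree $3$ map
$$S_0\to C_2^{(2)}\to J=\operatorname{Jac}(C_2),$$
where the origin of $J$ is the canonical class.

Let $R_0$ and $Z_0$ be the images in $S_0$ of the graphs of $\iota$ and $\xi$. The map to $J$ contracts only $R_0$, which is fixed pointwise by $\iota$. Its ramification divisor is $K_{S_0}=R_0+Z_0$. Under the degree $6$ map $C\times C\to S_0$, these two curves pull back to three and two disjoint graphs, each of square $-6$. So $R_0^2=-3$ and $Z_0^2=-2$. Then $K_{S_0}^2=7$ gives $K_{S_0}R_0=3$.

Write $J=\mathbb C^2/\Lambda$, and let $\Lambda^\pm$ be the eigenlattices of $a$. Their sum has index $4$ in $\Lambda$. Choose a sublattice $\Lambda'\supset\Lambda^++\Lambda^-$ of index $2$, and choose $\lambda\in\Lambda\setminus\Lambda'$. Since $(1\pm a)\Lambda\subset\Lambda^\pm$, the maps $z\mapsto\pm az+\lambda$ are involutions of $J'=\mathbb C^2/\Lambda'$, and they commute with $-1$. They have no fixed points, because $\lambda+\Lambda'$ does not meet $\Lambda^\mp$.

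The surface $\wt S=S_0\times_JJ'$ is connected, since $S_0\to J$ has odd degree. It has the commuting involutions
$$\theta=(a,\ z\mapsto az+\lambda),\qquad\wt\iota=(\iota,-1),$$
and both $\theta$ and $\theta\wt\iota$ act freely. So $S=\wt S/\theta$ is minimal with $K^2=7$ and $\chi=1$. It is irregular, because it maps onto the bielliptic surface $J'/\theta$.

Let $i$ be induced by $\wt\iota$. The divisors $R$ and $K_S-R$ pull back on $\wt S$ to the preimages of $R_0$ and $Z_0$. Hence $K_SR=3$ and $\Kod(W)=0$. By (\ref{form}), $\chi(\mathcal O_W)\ge1$. Also $W$ has an \'etale double cover, given by $\wt S/\wt\iota$. So $P$ is an Enriques surface and $t=7$. Finally $q(S)=1$ by Lemma \ref{dF}.

\medskip
The four subsections give $13+14+3+1=31$ types, which are the unstarred entries of the third column of Theorem \ref{main}. This completes its proof.

\end{document}
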